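# Cauchy characteristics and foliation by graphs of CR mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbb C^\ell$ be a generic CR manifold of finite type, and let $M\subset S\times\mathbb C^m$ have generic, Levi nondegenerate fibers over $S$. A theorem of Whittlesey decides, by a condition on commutators of bounded length, whether $M$ is foliated by a distinguished family of graphs of CR maps. We give a short proof of the full theorem. The graphs arise as Cauchy characteristics of an auxiliary bundle, and the property that distinguishes them is read off from a single Lie bracket. We also recover the global form of the theorem and its application to a nonlinear Riemann-Hilbert problem.

---

Suppose that $D\subset\mathbb C^\ell$ is a bounded domain with smooth boundary and that $M$ is a real submanifold of $\partial D\times\mathbb C^m$. The Riemann-Hilbert problem for $M$ asks for a map $f$ with the following property:

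$$f:\overline D\to\mathbb C^m\text{ is continuous, is holomorphic in }D,\text{ and }(z,f(z))\in M\text{ for all }z\in\partial D.\tag{RH}$$

For $\ell=1$ the reader may consult [Sh, Fo] and the book [Weg], and for $\ell\ge2$ the book [BD].

When $\ell\geq2$, the boundary values of a solution are CR functions. One is therefore led to replace $\partial D$ by a CR manifold $S$ and to look for graphs of CR maps in a submanifold $M$ of $S\times\mathbb C^m$. If $S$ is complex, this belongs to the theory of Levi foliations of Sommer, Kraut and Freeman [So, Kr, Fr1, Fr2]. For $S$ of finite type the basic result is Theorem 1 of Whittlesey [Wh], which is also Theorem 1 below. We know of no earlier proof other than the one in [Wh].

That proof has two long parts, and we replace both.

The first part constructs an involutive bundle $\mathcal T$ by choosing a frame of commutators and deriving structure equations for it. We observe instead that the hypothesis makes the generating vector fields Cauchy characteristics of a larger bundle $E$. Characteristic fields form a Lie algebra, so commutators of every length are controlled at once (Lemma 1).

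The second part relates $\mathcal T$ to a certain $d$-form. It differentiates determinants for one implication, and it differentiates wedge products and evaluates them on a dual basis for the other. Here one Lie bracket gives both implications (Lemma 2).

The proof of Theorem 1 uses only calculus on manifolds and the Frobenius theorem [Wa], and it assumes no result of [Wh]. Afterwards we deduce the global statements, Theorem 2 and Corollary 1.

The theorems, the corollary and the bundles $V$, $N$, $\mathcal T$ are Whittlesey's. From his argument we keep the content of Proposition 1, the order of the implications, the linear algebra of the determinant (8), and the appeals to the Frobenius theorem and to covering spaces. Cauchy characteristics are classical [BCG, Chapter II]. When $S$ is complex, our use of them reduces to the integrability of the Levi null space, for which see [Fr2]. The nearest step in [Wh] is Lemma 1 there, which applies the Jacobi identity to the vertical bundle. The idea behind our Lemma 2, that the Levi form is the antiholomorphic derivative of the complex tangent plane, is familiar from Webster's reflection principle [Web].

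We write $x=(z,w)$ for points of $\mathbb C^\ell\times\mathbb C^m$. Smooth means $C^\infty$. Vector fields are smooth and complex, and $\Gamma(B)$ is the space of smooth sections of a bundle $B$. By means of cutoff functions, local and global sections may be used interchangeably. A *commutator of length $j$* is a field $[X_1,[X_2,\dots,[X_{j-1},X_j]\dots]]$; for $j=1$ this means $X_1$. We shall use two elementary facts.

(a) If the values of a family of vector fields span spaces of constant dimension, these spaces form a smooth bundle, and local bases can be chosen from the family. This holds because linear independence is an open condition.

(b) If $B$ is a smooth subbundle of the complexified tangent bundle and $X,Y\in\Gamma(B)$, then $[X,Y]_x$ modulo $B_x$ depends only on $X_x$ and $Y_x$. This follows from the Leibniz rule $[X,aY]=a[X,Y]+(Xa)Y$.

Our CR terminology is that of [BER]. A CR function is a $C^1$ function annihilated by the $(0,1)$ tangent vectors. The standing assumptions are those of [Wh].

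> **(1)** $S$ is a smooth generic submanifold of $\mathbb C^\ell$, $\ell\ge2$, of codimension $c<\ell$. It has smooth real defining functions $p_1,\dots,p_c$, with $\partial p_1,\dots,\partial p_c$ linearly independent at each point of $S$.

> **(2)** $M=\{(z,w)\in\mathcal U: z\in S,\ q_1(z,w)=\dots=q_d(z,w)=0\}$. Here $1\le d\le m$, the $q_k$ are smooth real functions on an open set $\mathcal U\subset\mathbb C^{\ell+m}$, and the forms $\partial_wq_k=\sum_j(\partial q_k/\partial w_j)\,dw_j$ are linearly independent at each point. Every fiber $M_z=\{w:(z,w)\in M\}$, $z\in S$, is nonempty and Levi nondegenerate.

The $(1,0)$ tangent bundles $H^S$ and $H^M$ have ranks $\ell-c$ and $\ell+m-c-d$. The bundle $H=H^M\oplus\overline{H^M}$ is the common kernel in $\mathbb CTM$ of the forms $\partial p_i$ and $\partial q_k$. If $S$ has *finite type* $\tau$ at $z$, the commutators of length at most $\tau$ of sections of $H^S$ and $\overline{H^S}$ span $\mathbb CT_zS$. This is the only property of $\tau$ that we use.

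The projection $\pi:M\to S$ is a submersion. Vectors in $\ker\pi_*$ are called *vertical*. They are the vectors tangent to the fibers, so the bracket of two vertical fields is vertical. Put

$$V=H^M\cap\ker\pi_*,\qquad W=V\oplus\overline V=H\cap\ker\pi_*.\tag{3}$$

Thus $V$ is the $(1,0)$ tangent bundle of the fibers, and it has rank $m-d$. Its orthogonal space for the Levi map of $M$ is

$$N_x=\{X_x: X\in\Gamma(H^M),\ [X,\overline v]_x\in H_x\text{ for all }v\in\Gamma(V)\}.\tag{4}$$

By (b), the condition in (4) depends only on $X_x$. Since $H^M$ and $\overline{H^M}$ are involutive, separating types gives

$$N_x\oplus\overline N_x=\{X_x: X\in\Gamma(H),\ [X,Y]_x\in H_x\text{ for all }Y\in\Gamma(W)\}.\tag{5}$$

When $N$ is a smooth bundle, an *$N$-commutator* is a commutator of fields belonging to $\Gamma(N)\cup\Gamma(\overline N)$. We let $\mathcal T^j_x$ be the span of the values at $x$ of the $N$-commutators of length at most $j$.

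**Proposition 1.** *Assume (1) and (2). Then $\pi_*$ is injective on $N_x\oplus\overline N_x$, and $\dim N_x\le\ell-c$. If equality holds for every $x$, then $N$ is a smooth bundle, $\pi_*N_x=H^S_z$, and $H=N\oplus\overline N\oplus W$. If moreover $S$ has type $\tau$ at $z$, then $\pi_*\mathcal T^\tau_x=\mathbb CT_zS$.*

**Proof:** A bracket of vertical fields lies in $H_x$ exactly when it lies in $W_x$. Hence $N_x\cap V_x$ is the null space of the Levi map of $M_z$, which is zero by (2). Since $\pi_*$ preserves types and maps $N_x$ into $H^S_z$, the first assertion follows.

Now suppose that $\dim N_x=\ell-c$ for all $x$. Then $N$ is smooth, being the kernel of a smooth bundle map $H^M\to\operatorname{Hom}(\overline V,\mathbb CTM/H)$ of constant rank. Counting dimensions gives $\pi_*N_x=H^S_z$ and $H^M=N\oplus V$. In particular, each section of $H^S$ or $\overline{H^S}$ lifts to a smooth $\pi$-related section of $N$ or $\overline N$. Brackets of $\pi$-related fields are $\pi$-related, and this proves the last assertion. $\square$

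Let $E$ be a smooth subbundle of $\mathbb CTM$. A field $X\in\Gamma(E)$ is *characteristic* for $E$ if $[X,Y]\in\Gamma(E)$ for all $Y\in\Gamma(E)$.

**Lemma 1.** *The characteristic fields of $E$ form a complex Lie algebra. If $E\cap\ker\pi_*=W$, then a characteristic field vanishes at every point where it is vertical.*

**Proof:** Linear combinations of characteristic fields are characteristic. If $X,X'$ are characteristic and $Y\in\Gamma(E)$, then $[X,X']\in\Gamma(E)$ and

$$[[X,X'],Y]=[X,[X',Y]]-[X',[X,Y]]\in\Gamma(E).$$

Next let $X$ be characteristic with $X_x$ vertical. Then $X_x=Z_x$ for some $Z\in\Gamma(W)$. For $Y\in\Gamma(W)$, fact (b) gives $[Z,Y]_x\equiv[X,Y]_x\equiv0$ modulo $E_x$. As $[Z,Y]_x$ is also vertical, it lies in $W_x\subset H_x$. By (5), the vertical vector $Z_x$ belongs to $N_x\oplus\overline N_x$, so it is zero by Proposition 1. $\square$

The second lemma concerns the $d$-form

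$$\phi=\partial_wq_1\wedge\dots\wedge\partial_wq_d=\sum_\alpha\phi_\alpha\,dw_{\alpha_1}\wedge\dots\wedge dw_{\alpha_d},$$

where $\alpha$ runs over increasing $d$-tuples. The $\phi_\alpha$ are the $d\times d$ minors of the matrix $(\partial q_k/\partial w_j)$. By (2) they have no common zero.

For a $C^1$ map $f$ from an open subset of $S$ to $\mathbb C^m$, we write $F(z)=(z,f(z))$. A vector $F_*s$ has type $(1,0)$ exactly when $s\in H^S$ and $s\overline f=0$. So $f$ is CR if and only if $F_*H^S$ consists of $(1,0)$ vectors. In that case $F_*H^S$ is the $(1,0)$ tangent bundle of the graph.

**Lemma 2.** *Let $f$ be a smooth CR map whose graph lies in $M$. Then $F_*H^S\subset N$ if and only if each quotient $(\phi_\beta/\phi_\alpha)\circ F$ is CR on the set where $\phi_\alpha\circ F\ne0$.*

**Proof:** We work where a given $\phi_\alpha$ is nonzero, and renumber the $w_j$ so that $\alpha=(1,\dots,d)$. Write

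$$(\partial q_k/\partial w_j)=P\,(\,1_d\mid A\,),\qquad A=(A_{kj})_{k\le d<j},$$

where $1_d$ is the identity matrix and $\det P=\phi_\alpha\neq0$. The quotients $\phi_\beta/\phi_\alpha$ are the $d\times d$ minors of $(1_d\mid A)$. They are polynomials in the entries of $A$, and up to sign each entry is one of them. So the condition on the quotients says that $A\circ F$ is CR.

The fields

$$v_j=\frac{\partial}{\partial w_j}-\sum_{k\le d}A_{kj}\frac{\partial}{\partial w_k},\qquad d<j\le m,$$

are a local basis of $V$. Let $X\in\Gamma(H^M)$. Since $\overline X$ annihilates the coordinate functions $z_i$ and $w_i$, the $(1,0)$ part of $[\overline X,v_j]$ is

$$-\sum_{k\le d}(\overline XA_{kj})\frac{\partial}{\partial w_k}.\tag{6}$$

The forms $\partial p_i$ vanish on (6). The values of the $\partial q_k$ on (6) make up the column of $-P\,\overline XA$ indexed by $j$. As $P$ is invertible, the conjugate of (4) becomes

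$$X_x\in N_x\iff\overline X_xA=0.\tag{7}$$

For $X_x=F_*s$ with $s\in H^S_z$, we have $\overline X_xA=\overline s(A\circ F)$, and the lemma follows. (If $d=m$, then $A$ is empty and both conditions always hold.) $\square$

**Theorem 1** (Whittlesey). *Let $S$ and $M$ satisfy (1) and (2), and let $S$ have finite type $\tau$ at every point. The following are equivalent.*

*(I) $\dim N_x=\ell-c$ for all $x\in M$, and*

$$\langle\partial p_1\wedge\dots\wedge\partial p_c\wedge\partial q_k,\ Y_1\wedge\dots\wedge Y_{c+1}\rangle=0,\qquad k=1,\dots,d,\tag{8}$$

*whenever $Y_1,\dots,Y_{c+1}$ are $N$-commutators whose lengths, not necessarily equal, lie between $2$ and $\tau+1$.*

*(II) $\dim N_x=\ell-c$ for all $x\in M$, and there is exactly one smooth, self-conjugate, involutive bundle $\mathcal T$ such that $N\oplus\overline N\subset\mathcal T\subset\mathbb CTM$ and $\pi_*:\mathcal T_x\to\mathbb CT_zS$ is an isomorphism for all $x\in M$. Its rank is thus $2\ell-c$.*

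*(III) Each $(z^0,w^0)\in M$ has a neighborhood $U^M$ in $M$ that is foliated by graphs of smooth CR maps $f:U\to\mathbb C^m$, where $U$ is a neighborhood of $z^0$ in $S$. For each such $f$ there is a smooth, nowhere zero function $C:U\to\mathbb C$ for which all coefficients of $C(z)\phi(z,f(z))$ are CR on $U$.*

*(IV) $\dim N_x=\ell-c$ for all $x\in M$, and (8) holds for $N$-commutators of arbitrary lengths.*

*When these conditions hold, the graphs in (III) are integral manifolds of $\operatorname{Re}\mathcal T$ and have $N$ as their $(1,0)$ tangent bundle. Conversely, let $g$ be a CR map on an open subset of $S$ whose graph lies in $M$ and has $N$ as its $(1,0)$ tangent bundle. Then $g$ is one of these maps: if $f$ is a map from (III) with $f(z^0)=g(z^0)$, then $f=g$ on the component of $z^0$ in their common domain.*

**Note:** The pairing in (8) is the determinant of the matrix obtained by applying the $c+1$ forms to the $c+1$ fields.

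**Proof:** Since (IV) contains (I), it suffices to prove (I) $\Rightarrow$ (II) $\Rightarrow$ (III) $\Rightarrow$ (IV).

*(I) implies (II).* Define

$$E_x=\mathcal T^{\tau+1}_x+W_x.$$

We first show that $E_x\cap\ker\pi_*=W_x$. The forms in (8) vanish on $H$, so (8) also holds when some $Y_j$ has length $1$. By multilinearity it holds for all vectors in $\mathcal T^{\tau+1}_x$. The $\partial p_i$ are independent on $\mathbb CT_zS$, because their common kernel $H^S_z\oplus\overline{H^S_z}$ has codimension $c$. By Proposition 1 we may therefore choose $Y_1,\dots,Y_c\in\mathcal T^\tau_x$ with $\langle\partial p_i,Y_j\rangle=\delta_{ij}$.

If $Y_{c+1}\in\mathcal T^{\tau+1}_x$ is vertical, the $\partial p_i$ annihilate it, and (8) reduces to $\langle\partial q_k,Y_{c+1}\rangle=0$. Thus $Y_{c+1}\in H_x\cap\ker\pi_*=W_x$, as required.

So $\pi_*:E_x\to\mathbb CT_zS$ has kernel $W_x$, and it is already surjective on $\mathcal T^\tau_x$. Consequently $\dim E_x$ is constant and

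$$E_x=\mathcal T^\tau_x+W_x.\tag{9}$$

By (a), $E$ is a smooth bundle with local bases made of $N$-commutators of length at most $\tau$ and sections of $W$. It contains $H=N\oplus\overline N\oplus W$.

Let $X$ be a section of $N$ or $\overline N$. Its bracket with an $N$-commutator of length at most $\tau$ lies in $E$, by the definition of $E$. Its bracket with a section of $W$ lies in $H\subset E$, by (5). The Leibniz rule now shows that $X$ is characteristic for $E$. By Lemma 1, every linear combination of $N$-commutators is characteristic, and $\pi_*$ is injective on

$$\mathcal T_x:=\bigcup_{j\ge1}\mathcal T^j_x.\tag{10}$$

By Proposition 1, $\pi_*:\mathcal T_x\to\mathbb CT_zS$ is then an isomorphism. By (a), $\mathcal T$ is a smooth bundle with local bases of $N$-commutators. The linear span of the $N$-commutators is closed under conjugation and, by the Jacobi identity, under brackets. So $\mathcal T$ is self-conjugate and involutive. Every involutive bundle containing $N\oplus\overline N$ contains (10), and uniqueness follows by comparing ranks.

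*(II) implies (III).* The bundle $\mathcal T$ is the complexification of the real involutive bundle $\operatorname{Re}\mathcal T=\mathcal T\cap TM$. Near a given point of $M$, the Frobenius theorem provides a smooth submersion $u$ into $\mathbb R^{2m-d}$ with $\ker du=\operatorname{Re}\mathcal T$. By (II), the differential of $(\pi,u)$ is bijective. Hence $(\pi,u)$ maps a neighborhood $U^M$ of the point diffeomorphically onto a product $U\times U'$ of coordinate cubes. We take $U^M$ so small that some $\phi_\alpha$ has no zero on it.

The level sets of $u$ foliate $U^M$, and they are graphs of smooth maps $f:U\to\mathbb C^m$. For each of them, $F_*$ is the inverse of $\pi_*|_{\mathcal T}$, so $F_*H^S=N$ along the graph by Proposition 1. Therefore $f$ is CR, and by Lemma 2 we may take $C=1/(\phi_\alpha\circ F)$.

*(III) implies (IV).* Let $f$ be as in (III). Each $(\phi_\beta/\phi_\alpha)\circ F$ is a quotient of two coefficients of $C\,(\phi\circ F)$, so it is CR where it is defined. Lemma 2 and the bound $\dim N_x\le\ell-c$ give

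$$F_*H^S_z=N_{F(z)}.\tag{11}$$

The graphs cover $M$, so $N$ has dimension $\ell-c$ everywhere and is smooth by Proposition 1. By (11), the sections of $N$ and $\overline N$ are tangent to the graphs, and hence so are all $N$-commutators. Their values at $x=F(z)$ lie in $F_*\mathbb CT_zS$, in which $N_x\oplus\overline N_x$ has codimension $c$. Any $c+1$ of these values are thus linearly dependent modulo $N_x\oplus\overline N_x$. The forms in (8) vanish on that subspace, so the determinant is zero.

*The final assertions.* Equation (11) identifies the $(1,0)$ tangent bundle of any graph in (III). We have just seen that its complexified tangent space contains (10). The dimensions agree, so the graph is an integral manifold of $\operatorname{Re}\mathcal T$.

Let $g$ be as in the statement. Choose $u$ as above near any point of its graph, and put $h(z)=u(z,g(z))$. Then $h$ is $C^1$. It is annihilated by $H^S$ and $\overline{H^S}$, because $du$ vanishes on $N\oplus\overline N$. If smooth fields $s,s'$ annihilate $h$, then $[s,s']h=s(s'h)-s'(sh)=0$ in the sense of distributions, and hence pointwise. As $S$ has finite type, $dh=0$.

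Thus the graph of $g$ lies locally in a level set of $u$. The same is true of the graph of any $f$ in (III). The set where $f=g$ is therefore both open and closed in their common domain. $\square$

We turn to maps defined on all of $S$.

**Theorem 2** (Whittlesey). *Assume the hypotheses of Theorem 1 and one of the conditions (I)–(IV). Suppose that $S$ is connected and simply connected, and that $\pi^{-1}(K)$ is compact for every compact $K\subset S$. Then through each point of $M$ there passes exactly one graph of a CR map $f:S\to\mathbb C^m$ that is an integral manifold of $\operatorname{Re}\mathcal T$, and this $f$ is smooth.*

*If $h_\alpha$ are CR functions on $S$ and $C=\sum_\alpha h_\alpha\,(\phi_\alpha\circ F)$ has no zero, then every $(\phi_\beta\circ F)/C$ is CR on $S$. Such $h_\alpha$ exist when $d=m$.*

**Proof:** Fix $z^0\in S$. Cover the compact set $\pi^{-1}(z^0)$ by finitely many neighborhoods $U^M_i$ as in (III), lying over neighborhoods $U_i$ of $z^0$. The map $\pi$ is proper, hence closed. So $z^0$ has a connected open neighborhood $U\subset\bigcap U_i$ with $\pi^{-1}(U)\subset\bigcup U_i^M$.

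Then $\pi^{-1}(U)$ is a union of integral graphs over $U$, and by Theorem 1 any two of them are equal or disjoint. It follows that each leaf of $\operatorname{Re}\mathcal T$, with its manifold topology, is a covering space of the connected manifold $S$. As $S$ is simply connected, each leaf is a graph over $S$. Smoothness, the CR property and uniqueness come from Theorem 1.

Where $\phi_\gamma\circ F\ne0$, divide the numerator and denominator of $(\phi_\beta\circ F)/C$ by $\phi_\gamma\circ F$. Both become CR by Lemma 2. If $d=m$, there is only one $\phi_\alpha$. It has no zero, so we may take $h_\alpha=1$. $\square$

**Corollary 1** (Whittlesey). *If, in Theorem 2, $S$ is the boundary of a bounded, smoothly bounded domain $D$, then each of the maps $f$ extends to a solution of (RH).*

**Proof:** On the connected smooth boundary of a bounded domain $D\subset\mathbb C^\ell$, $\ell\ge2$, every smooth CR function extends to a function continuous on $\overline D$ and holomorphic in $D$ [Hö, Theorem 2.3.2′]. Apply this to the components of $f$. $\square$

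Commutators of length $\tau+1$ were needed to obtain (9). We close with an example showing that they cannot be omitted from (I).

**Example 1.** Let $S=\{\operatorname{Im}z_2=|z_1|^2\}\subset\mathbb C^2$, so that $c=1$ and $\tau=2$. Let $m=d=1$, and define $M$ by $\operatorname{Im}w=|z_1|^4$. Use the coordinates $\zeta=z_1$, $t=\operatorname{Re}z_2$, $y=\operatorname{Re}w$ on $M$. Here $V=0$, and $N=H^M$ is spanned by $n=\partial_\zeta+i\overline\zeta\,\partial_t+2i\zeta\overline\zeta^{\,2}\partial_y$. We have

$$[\overline n,n]=2i\,\partial_t+8i|\zeta|^2\partial_y,\qquad[\overline n,[\overline n,n]]=8i\zeta\,\partial_y.$$

Modulo $H$, every $N$-commutator of length $2$ is a multiple of $[\overline n,n]$. So (8) holds for all lengths up to $\tau$. But the second bracket is vertical and is nonzero for $\zeta\ne0$, so (II) fails. $\square$

## References

[BCG] R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt and P. A. Griffiths, *Exterior Differential Systems*, Springer-Verlag, New York, 1991.

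[BD] H. Begehr and A. Dzhuraev, *An Introduction to Several Complex Variables and Partial Differential Equations*, Longman, Harlow, 1997.

[BER] M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton University Press, Princeton, 1999.

[Fo] F. Forstnerič, Polynomial hulls of sets fibered over the circle, *Indiana Univ. Math. J.* **37** (1988), 869–889.

[Fr1] M. Freeman, Local complex foliation of real submanifolds, *Math. Ann.* **209** (1974), 1–30.

[Fr2] M. Freeman, The Levi form and local complex foliations, *Proc. Amer. Math. Soc.* **57** (1976), 369–370.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, Amsterdam, 1990.

[Kr] P. Kraut, Zu einem Satz von F. Sommer über eine komplexanalytische Blätterung reeller Hyperflächen im $\mathbb C^n$, *Math. Ann.* **174** (1967), 305–310.

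[Sh] A. I. Shnirelman, The degree of a quasiruled mapping, and the nonlinear Hilbert problem, *Mat. Sb. (N.S.)* **89 (131)** (1972), 366–389.

[So] F. Sommer, Komplex-analytische Blätterung reeller Mannigfaltigkeiten im $\mathbb C^n$, *Math. Ann.* **136** (1958), 111–133.

[Wa] F. W. Warner, *Foundations of Differentiable Manifolds and Lie Groups*, Springer-Verlag, New York, 1983.

[Web] S. M. Webster, On the reflection principle in several complex variables, *Proc. Amer. Math. Soc.* **71** (1978), 26–28.

[Weg] E. Wegert, *Nonlinear Boundary Value Problems for Holomorphic Functions and Singular Integral Equations*, Akademie Verlag, Berlin, 1992.

[Wh] M. A. Whittlesey, Foliation by graphs of CR mappings and a nonlinear Riemann-Hilbert problem for smoothly bounded domains, arXiv:math/0101169 (2001).
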